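\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Free products of coherent monoids are coherent.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a free product of right coherent monoids is right coherent. The same is true of an
amalgamated product over a right noetherian submonoid over which the factors are faithfully flat,
and examples show that neither hypothesis can be omitted. The proof describes finitely presented
acts by diagrams of acts over the factors.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a monoid. An \emph{$S$-act} is a set, possibly empty, with a right action of $S$. The
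free $S$-act on a set $\Xi$ is $\Xi\times S$.

\begin{definition}
An $S$-act is \textbf{finitely presented} if it is the quotient of a finitely generated free act
by a finitely generated congruence. The monoid $S$ is:
\begin{enumerate}
\item \textbf{right coherent} if every finitely generated subact of a finitely presented $S$-act
is finitely presented;
\item \textbf{right noetherian} if every right congruence on $S$ is finitely generated.
\end{enumerate}
\end{definition}

By work of Wheeler \cite{Wh} and Gould \cite{G87}, $S$ is right coherent exactly when the
first-order theory of $S$-acts has a model companion. Our main result is the following.

\begin{theorem}\label{thm:main}
The free product of a family of monoids is right coherent if and only if every factor is right
coherent.

The same holds for the free product amalgamated over a common submonoid $U$, provided that $U$ is
right noetherian and every factor is faithfully flat over $U$.
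\end{theorem}

The two parts are Corollary~\ref{cor:free} and Theorem~\ref{thm:amalgam}. Faithful flatness is
defined in Section~\ref{sec:ext}; it is automatic when $U$ is a group or, more generally, an
inverse monoid. Both hypotheses are needed. For a group $U$, amalgamation over $U$ preserves right
coherence only if $U$ is noetherian (Theorem~\ref{thm:groups}), and without flatness even an
amalgam of two finite monoids can fail to be right coherent (Theorem~\ref{thm:finite}).
\emph{From now on, `coherent' and `noetherian' refer to the right-hand conditions.}

Gould \cite{G92} showed that groups and free commutative monoids are coherent, and asked whether
free monoids are. Gould, Hartmann and Ru\v{s}kuc \cite{GHR} answered this affirmatively, and Gould
and Hartmann \cite{GH} showed that free inverse monoids of rank at least two are not coherent. The
behaviour of coherence under several standard constructions was studied in \cite{DGHRZ}, where it
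is shown, for instance, that direct products do not preserve it. These papers leave open the case
of free products, and I know of no later solution. The theorem of \cite{GHR} is the case of
Theorem~\ref{thm:main} in which every factor is $\mathbb{N}$.

The model for the second part of Theorem~\ref{thm:main} is {\AA}berg's theorem \cite{Ab} that,
under flatness hypotheses, an amalgam of coherent rings over a noetherian ring is coherent. There
are related results of Waldhausen \cite{Wa} for rings and of Karrass and Solitar \cite{KS} for
groups. {\AA}berg's proof is homological and does not carry over to acts. We instead describe a
finitely presented act by one act for each factor, glued along a common $U$-act, in the spirit of
Bergman's standard modules \cite{Be}. To pass from such a diagram to an act over the amalgam we
use iterated free extensions. This construction, and its use in embedding amalgams, are due to
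Hall \cite{Ha} and Renshaw \cite{Re1,Re2}. We include proofs of the properties that we need.

\section{Finitely presented acts.}

Colimits of $S$-acts are computed on the underlying sets. If $U$ is a submonoid of $S$ and $Y$ is
a $U$-act, then $Y\otimes_U S$ is the quotient of $Y\times S$ by the equivalence relation
generated by $(yu,s)\sim(y,us)$. The functor $-\otimes_U S$ is left adjoint to restriction from
$S$-acts to $U$-acts. It therefore preserves colimits, and a presentation of $Y$ over $U$ is also
a presentation of $Y\otimes_U S$ over $S$.

We record two standard facts; the second goes back to Normak \cite{No}.

\begin{lemma}\label{lem:subset}
Suppose that a finitely presented $S$-act $A$ is presented by a finite set of generators $\Xi$ and
a set of relations $R$. Then it is presented by $\Xi$ and a finite subset of $R$.
\end{lemma}

\begin{proof}
For finite $R_0\subset R$, let $A(R_0)$ be the act presented by $\Xi$ and $R_0$. Then $A$ is the
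directed colimit of the $A(R_0)$. As $A$ is finitely presented, the map $A(R_0)\to A$ has a
section for some $R_0$. After enlarging $R_0$, the composite $A(R_0)\to A\to A(R_0)$ fixes each of
the finitely many generators, and so is the identity.
\end{proof}

\begin{lemma}\label{lem:noeth}
Let $U$ be a noetherian monoid.
\begin{enumerate}
\item Every subact of a finitely generated $U$-act is finitely generated.
\item Every congruence on a finitely generated free $U$-act is finitely generated.
\end{enumerate}
\end{lemma}

\begin{proof}
\begin{enumerate}
\item Taking preimages in a free act, we reduce to the case of a right ideal $L\subset U$, which
we may assume has at least two elements. The congruence that collapses $L$ to a point is generated
by finitely many pairs of elements of $L$. Each element of $L$ is congruent to a different
element, and so is a right multiple of an entry of one of these pairs.

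\item Let $\rho$ be a congruence on $x_1U\sqcup\dots\sqcup x_nU$. Its restriction to each $x_iU$
is finitely generated. For $i\neq j$, the set
\[L_{ij}=\{u\in U : x_iu \text{ is congruent to an element of } x_jU\}\]
is a right ideal, and so has a finite generating set by (1). For each $u$ in this generating set,
choose a pair $(x_iu,x_jv)\in\rho$. These pairs, together with generators of the restrictions,
generate $\rho$. \qedhere
\end{enumerate}
\end{proof}

\section{Free extensions.}\label{sec:ext}

\begin{definition}
Let $U$ be a submonoid of $S$. We say that $S$ is \emph{faithfully flat} over $U$ if:
\begin{enumerate}
\item the functor $-\otimes_U S$ preserves injections; and
\item for every $U$-act $Y$, the map $Y\to Y\otimes_U S$ sending $y$ to $y\otimes 1$ is injective.
\end{enumerate}
\end{definition}

The first condition says that $S$ is flat as a left $U$-act, and the second is the extension
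property of \cite{Ha,Re1}.

\begin{lemma}\label{lem:examples}
The monoid $S$ is faithfully flat over $U$ in each of the following cases:
\begin{enumerate}
\item $S$ is free as a left $U$-act on a basis containing $1$;
\item $U$ is a group;
\item $U$ is an inverse monoid.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (1), if $B$ is the basis then $Y\otimes_U S=Y\times B$, naturally in $Y$, and both
conditions follow.

For the other cases it is enough to know that all left and right $U$-acts are flat, since the
second condition is then obtained by applying $Y\otimes_U-$ to the inclusion $U\subset S$. Over a
group this holds because the complement of a subact is a subact and tensor products preserve
disjoint unions. Over an inverse monoid it is a theorem of Bulman-Fleming and McDowell \cite{BM}.
\end{proof}

For the rest of this section, suppose that $S$ is faithfully flat over $U$, and write $\otimes$
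for $\otimes_U$. If $Y_1$ is a subact of a $U$-act $Y$, we regard both $Y$ and $Y_1\otimes S$ as
subsets of $Y\otimes S$.

\begin{lemma}\label{lem:intersect}
Let $Y_1$ and $Y_2$ be subacts of a $U$-act $Y$. Then:
\begin{enumerate}
\item $(Y_1\otimes S)\cap(Y_2\otimes S)=(Y_1\cap Y_2)\otimes S$;
\item $Y\cap(Y_1\otimes S)=Y_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
\begin{enumerate}
\item The act $Y_1\cup Y_2$ is the pushout of $Y_1$ and $Y_2$ over $Y_1\cap Y_2$. Hence
$(Y_1\cup Y_2)\otimes S$ is the pushout of $Y_1\otimes S$ and $Y_2\otimes S$ over
$(Y_1\cap Y_2)\otimes S$. In a pushout of sets along two injections, the two pieces meet exactly
in the common part. Finally, $(Y_1\cup Y_2)\otimes S$ embeds in $Y\otimes S$.

\item Let $W$ consist of two copies of $Y$ glued along $Y_1$. The two inclusions
$j_1,j_2:Y\to W$ agree exactly on $Y_1$. If $y\otimes 1\in Y_1\otimes S$, then
$j_1(y)\otimes 1=j_2(y)\otimes 1$ in $W\otimes S$. Since $W$ embeds in $W\otimes S$, we get
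$j_1(y)=j_2(y)$, and so $y\in Y_1$. \qedhere
\end{enumerate}
\end{proof}

Let $A$ be an $S$-act that is contained, as a $U$-subact, in a $U$-act $Y$. The \emph{free
extension} $E_S(A,Y)$ is the pushout of the maps of $S$-acts
\[A\longleftarrow A\otimes S\longrightarrow Y\otimes S,\]
the first of which is given by the action. For an $S$-act $W$, the $S$-maps $E_S(A,Y)\to W$
correspond to the $U$-maps $Y\to W$ whose restriction to $A$ is an $S$-map. As the second map in
the pushout is injective, we have an equality of sets
\begin{equation}\label{eq:E}
E_S(A,Y)=A\sqcup\bigl((Y\otimes S)\setminus(A\otimes S)\bigr).
\end{equation}

\begin{proposition}\label{prop:ext}
Let $A\subset Y$ be as above.
\begin{enumerate}
\item The natural $U$-map $Y\to E_S(A,Y)$ is injective.
\item Let $Y'\subset Y$ be a $U$-subact such that $A'=A\cap Y'$ is an $S$-subact of $A$. Then
$E_S(A',Y')\to E_S(A,Y)$ is injective, and its image meets $Y$ exactly in $Y'$.
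\end{enumerate}
\end{proposition}

\begin{proof}
\begin{enumerate}
\item The map is the identity on $A$. By Lemma~\ref{lem:intersect}~(2), it embeds $Y\setminus A$
in the second part of \eqref{eq:E}.

\item By Lemma~\ref{lem:intersect}~(1), we have $(Y'\otimes S)\cap(A\otimes S)=A'\otimes S$. The
map therefore respects the decompositions \eqref{eq:E}, and it is injective on each part. Its
image meets $A$ in $A'$. An element $y\in Y\setminus A$ lies in the image if and only if
$y\otimes 1\in Y'\otimes S$, and by Lemma~\ref{lem:intersect}~(2) this is equivalent to
$y\in Y'$. \qedhere
\end{enumerate}
\end{proof}

\begin{lemma}\label{lem:descent}
If $S$ is coherent and faithfully flat over $U$, then $U$ is coherent.
\end{lemma}

\begin{proof}
Let $Y'$ be a finitely generated subact of a finitely presented $U$-act $Y$. Then $Y'\otimes S$ is
a finitely generated subact of the finitely presented act $Y\otimes S$, and so is finitely
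presented. Choose a presentation of $Y'$ with finitely many generators. By
Lemma~\ref{lem:subset}, finitely many of its relations suffice to present $Y'\otimes S$. Let $Y''$
be the $U$-act that they present. The surjection $Y''\to Y'$ becomes an isomorphism after applying
$-\otimes S$. As $Y''$ embeds in $Y''\otimes S$, it was already an isomorphism.
\end{proof}

\section{Acts over an amalgam.}

Let $(S_i)_{i\in I}$ be a non-empty family of monoids, each faithfully flat over a common
submonoid $U$. Let $M$ be their free product amalgamated over $U$, that is, the colimit in the
category of monoids. An $M$-act is the same thing as a set with an action of each $S_i$, these
actions agreeing on $U$.

\begin{definition}
A \emph{diagram} $D=(X,(A_i)_{i\in I})$ consists of a $U$-act $X$ and, for each $i$, an $S_i$-act
$A_i$ containing $X$ as a $U$-subact.
\begin{enumerate}
\item A \emph{map} from $D$ to an $M$-act $W$ is a family of $S_i$-maps $A_i\to W$ that agree
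on $X$.
\item A \emph{subdiagram} of $D$ is a diagram $(X',(A'_i))$ in which each $A'_i$ is an
$S_i$-subact of $A_i$ with $A'_i\cap X=X'$.
\item The diagram $D$ is \emph{of finite type} if $X$ is finitely generated, every $A_i$ is
finitely presented, and $X\otimes_U S_i\to A_i$ is an isomorphism for all but finitely many $i$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:realise}
For every diagram $D$ there is a universal map from $D$ to an $M$-act $Z(D)$. Moreover:
\begin{enumerate}
\item the maps $A_i\to Z(D)$ are injective;
\item if $D'$ is a subdiagram of $D$, then $Z(D')\to Z(D)$ is injective.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $X^+$ be the $U$-act obtained by gluing all the $A_i$ along $X$, and put
$A_i^+=E_{S_i}(A_i,X^+)$. By Proposition~\ref{prop:ext}~(1) we have inclusions
\[X\subset A_i\subset X^+\subset A_i^+,\]
with $A_i$ an $S_i$-subact of $A_i^+$. Thus $D^+=(X^+,(A_i^+))$ is a diagram.

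A map from $D$ to an $M$-act $W$ is a $U$-map $X^+\to W$ whose restriction to each $A_i$ is an
$S_i$-map. By the universal property of free extensions, it extends uniquely to a map from $D^+$
to $W$.

Iterating the construction, we obtain diagrams $D^{(n)}=(X^{(n)},(A_i^{(n)}))$. Put
\[Z(D)=\bigcup_n X^{(n)}.\]
For each $i$, this is also the increasing union of the $S_i$-acts $A_i^{(n)}$. The resulting
actions of the $S_i$ agree on $U$, so $Z(D)$ is an $M$-act. It has the universal property by the
previous paragraph, and (1) holds by construction.

For (2), it suffices by induction to show that $(D')^+$ is a subdiagram of $D^+$. Since
$A'_i\cap X=X'$ for every $i$, the act $(X')^+$ embeds in $X^+$, and $(X')^+\cap A_i=A'_i$.
Proposition~\ref{prop:ext}~(2) now shows that $(A'_i)^+$ embeds in $A_i^+$ and meets $X^+$ exactly
in $(X')^+$.
\end{proof}

\begin{corollary}\label{cor:flat}
Each $S_i$ embeds in $M$, and $M$ is faithfully flat over $S_i$.
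\end{corollary}

\begin{proof}
Given an $S_i$-act $A$, let $D_A$ be the diagram with $X=A_i=A$ and $A_j=A\otimes_U S_j$ for
$j\neq i$. A map from $D_A$ to $W$ is just an $S_i$-map $A\to W$, so $Z(D_A)=A\otimes_{S_i}M$. By
Proposition~\ref{prop:realise}~(1), $A$ embeds in $A\otimes_{S_i}M$; taking $A=S_i$ gives the
first assertion. If $A'$ is a subact of $A$, then $D_{A'}$ is a subdiagram of $D_A$ by
Lemma~\ref{lem:intersect}~(2). Flatness follows from Proposition~\ref{prop:realise}~(2).
\end{proof}

\subsection{Coherence.}

\begin{proposition}\label{prop:fp}
\leavevmode
\begin{enumerate}
\item If $D$ is a diagram of finite type, then $Z(D)$ is finitely presented.
\item Suppose that $U$ is noetherian. Let $Z$ be a finitely presented $M$-act and let
$\Sigma\subset Z$ be finite. Then there is a diagram $D=(X,(A_i))$ of finite type and an
isomorphism $Z\cong Z(D)$ taking $\Sigma$ into $X$.
\end{enumerate}
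\end{proposition}

\begin{proof}
\begin{enumerate}
\item Choose a finite non-empty set $J\subset I$ such that $A_i=X\otimes_U S_i$ for $i\notin J$. A
map from $D$ to $W$ is the same as a family of $S_i$-maps $A_i\to W$, for $i\in J$, that agree on
a fixed finite generating set of $X$. We therefore obtain a finite presentation of $Z(D)$ by
combining finite presentations of the $A_i$, for $i\in J$, with finitely many relations
identifying the images of these generators.

\item Choose a finite presentation of $Z$ whose set of generators $\Xi$ contains a representative
of each element of $\Sigma$. Every element of $M$ is a product of elements of the $S_i$. After
adding generators for the partial products that occur in the relations, we may therefore assume
that the set of relations is $\bigcup_i R_i$, where $R_i$ is a finite set of relations of the form
\[xs=y\qquad(x,y\in\Xi,\ s\in S_i),\]
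and $R_i$ is empty for all but finitely many $i$.

Let $X\subset Z$ be the $U$-subact generated by the image of $\Xi$. By
Lemma~\ref{lem:noeth}~(2), it is presented by $\Xi$ and a finite set of relations $R$. Let $A_i$
be the $S_i$-act with generators $\Xi$ and relations $R\cup R_i$. There are natural maps
$X\to A_i\to Z$ whose composite is the inclusion, so $X\to A_i$ is injective. If $R_i$ is empty,
then $A_i=X\otimes_U S_i$. Thus $D=(X,(A_i))$ is a diagram of finite type.

A map from $D$ to $W$ is a function $\Xi\to W$ satisfying $R$ and all the $R_i$. The relations $R$
hold in $Z$, and so are consequences of the $R_i$. Hence $Z(D)\cong Z$. \qedhere
\end{enumerate}
\end{proof}

\begin{theorem}\label{thm:amalgam}
Suppose that $U$ is noetherian and that each $S_i$ is faithfully flat over $U$. Then $M$ is
coherent if and only if every $S_i$ is coherent.
\end{theorem}

\begin{proof}
If $M$ is coherent, then so is each $S_i$, by Corollary~\ref{cor:flat} and
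Lemma~\ref{lem:descent}.

Conversely, suppose that every $S_i$ is coherent. Let $Z$ be a finitely presented $M$-act and let
$N$ be the subact generated by a finite set $\Sigma$. By Proposition~\ref{prop:fp}~(2) we may
write $Z=Z(D)$, where $D=(X,(A_i))$ is of finite type and $\Sigma\subset X$. Put
\[X'=X\cap N,\qquad A'_i=X'S_i\subset A_i.\]
The image of $A'_i$ in $Z$ lies in $N$, so
\[X'\subset A'_i\cap X\subset N\cap X=X'.\]
Hence $D'=(X',(A'_i))$ is a subdiagram of $D$, and $Z(D')\to Z$ is injective by
Proposition~\ref{prop:realise}~(2). Its image is the subact generated by $X'$, which is $N$
because $\Sigma\subset X'\subset N$.

It remains, by Proposition~\ref{prop:fp}~(1), to show that $D'$ is of finite type. The $U$-act
$X'$ is finitely generated by Lemma~\ref{lem:noeth}~(1). So $A'_i$ is a finitely generated subact
of $A_i$, and is finitely presented since $S_i$ is coherent. Finally, whenever
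$A_i=X\otimes_U S_i$, the surjection $X'\otimes_U S_i\to A'_i$ is injective by flatness.
\end{proof}

\section{Applications.}

\begin{corollary}\label{cor:free}
A free product of monoids is coherent if and only if every factor is coherent. Equivalently, the
theory of acts over the free product has a model companion if and only if the theory of acts over
each factor has one.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:amalgam} with $U=\{1\}$, using Lemma~\ref{lem:examples}~(1). The second
statement follows from the theorem of Wheeler and Gould recalled in the introduction.
\end{proof}

Similarly, Lemma~\ref{lem:examples}~(3) gives:

\begin{corollary}
A free product of coherent monoids amalgamated over a noetherian inverse submonoid is
coherent. \qed
\end{corollary}

This applies to every finite inverse submonoid. In particular, the case $U=\{1,0\}$ shows that
coherence is preserved by coproducts in the category of monoids with zero.

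\subsection{The noetherian hypothesis.}

An act over a group is finitely presented if and only if it has finitely many orbits and finitely
generated stabilisers. Since a subact is a union of orbits, every group is coherent as a monoid. A
group is noetherian if and only if all of its subgroups are finitely generated.

\begin{theorem}\label{thm:groups}
For a group $U$, the following are equivalent:
\begin{enumerate}
\item $U$ is noetherian;
\item $S*_U T$ is coherent whenever $S$ and $T$ are coherent monoids containing $U$ as a
submonoid.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{thm:amalgam} and Lemma~\ref{lem:examples}~(2) show that (1) implies (2).

Suppose that (1) fails. Then $U$ has a countable subgroup $H$ that is not finitely generated. By
\cite{HNN}, we may embed $H$ in a finitely generated group $K$. Let $S$ be the group $U*_H K$, so
that $K\cap U=H$ in $S$.

Let $T=U\times\{1,z\}$, where $z^2=z$. We claim that a $T$-act is finitely presented if and only
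if it is finitely presented over $U$. Given a finite presentation over $T$, the generators and
relations, together with their translates by $z$, form a presentation over $U$. Given a finite
presentation over $U$, we obtain one over $T$ by adding, for each generator $x$, a relation
expressing $xz$ as a $U$-translate of a generator. This proves the claim. As a finitely generated
$T$-act is finitely generated over the coherent monoid $U$, it follows that $T$ is coherent.

We show that $M=S*_U T$ is not coherent. Let $X=(H\backslash U)\sqcup(H\backslash U)$, with base
points $x$ and $y$, and make it a $T$-act by setting $xz=yz=y$. Since $K\cap U=H$, it embeds as a
$U$-act in the $S$-act $(K\backslash S)\sqcup(H\backslash S)$. This defines a diagram $D$. A map
from $D$ to an $M$-act is determined by the image of $x$, which can be any element fixed by $K$.
As $K$ is finitely generated, $Z(D)$ is finitely presented.

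For a subgroup $L\subset U$, let $D(L)$ be the diagram formed by the $U$-act $L\backslash U$, the
$S$-act $L\backslash S$, and the $T$-act $L\backslash U$ on which $z$ acts trivially. Then
$Z(D(L))$ has one generator $y$ and relations
\[yz=y,\qquad yl=y\quad(l\in L).\]
By Proposition~\ref{prop:realise}~(1), the stabiliser of $y$ in $U$ is exactly $L$.

Now $D(H)$ is a subdiagram of $D$, so $Z(D(H))$ is a cyclic subact of $Z(D)$. If it were finitely
presented, then by Lemma~\ref{lem:subset} the map $Z(D(L))\to Z(D(H))$ would be an isomorphism for
some finitely generated $L\subset H$. Comparing stabilisers would give $L=H$, a contradiction.
\end{proof}

\subsection{The flatness hypothesis.}

Finite monoids are noetherian and coherent. Define two of them by
\begin{align*}
S&=\{1,a,c,u,v,p,0\}, & au&=vc=p,\\
T&=\{1,b,d,g,u,v,q,0\}, & bv&=ud=q,
\end{align*}
where all other products of two non-identity elements are $0$. Every product of three non-identity
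elements is then $0$, so these operations are associative. The two monoids share the submonoid
$U=\{1,u,v,0\}$.

\begin{theorem}\label{thm:finite}
The monoid $M=S*_U T$ is not coherent. In fact, its principal right ideal $uM$ is not finitely
presented.
\end{theorem}

\begin{proof}
As a monoid with zero, $M$ has generators $a,b,c,d,g,u,v$ and the following relations: $au=vc$,
$bv=ud$, and $xy=0$ for every other two-letter word $xy$ whose letters both lie in $\{a,c,u,v\}$
or both lie in $\{b,d,g,u,v\}$. We have $udc=bvc=bau$, and hence
\[u(dc)^ng=(ba)^nug=0\qquad(n\geq 0).\]
On the other hand, no relation applies to the word $(dc)^ng$. These words therefore represent
distinct non-zero elements of $M$, whose only left divisors are their prefixes.

Let $\rho=\{(m,m')\in M\times M: um=um'\}$, so that $uM\cong M/\rho$. We claim that, if $w$ is a
finite prefix of $dcdc\cdots$, then the $\rho$-class of $w$ is $\{w\}$. For $0\leq k\leq|w|$,
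consider the word
\[\omega_k=\beta_k h_k w_k,\]
where $\beta_k$ consists of the first $k$ letters of $baba\cdots$, the letter $h_k$ is $u$ for $k$
even and $v$ for $k$ odd, and $w_k$ is $w$ with its first $k$ letters deleted. No relation $xy=0$
applies to $\omega_k$, and an application of one of the other two relations turns $\omega_k$ into
$\omega_{k-1}$ or $\omega_{k+1}$. So every word representing $uw=\omega_0$ is one of the
$\omega_k$. Of these, only $\omega_0$ begins with $u$, which proves the claim.

Suppose that $uM$ is finitely presented. By Lemma~\ref{lem:subset}, $\rho$ is generated by a
finite symmetric set $F$ of pairs of distinct elements. Choose $n$ such that $(dc)^ng$ is not an
entry of any pair in $F$. Since $(dc)^ng$ is non-zero and $\rho$-related to $0$, it has a left
divisor $w$ with $(w,w')\in F$ for some $w'\neq w$. By the choice of $n$, this $w$ is a proper
prefix of $(dc)^ng$, contradicting the claim.
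\end{proof}

\end{document}
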